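\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[A short proof of Hal\'asz's theorem]{A short proof of Hal\'asz's theorem for Beurling numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the Hal\'asz theorem for Beurling generalized numbers due to Debruyne, Maes, and Vindas. It rests on a moment bound of order $4/5$, which allows the Perron integral to be estimated in one piece.
\end{abstract}

\maketitle

\section{Introduction}

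Hal\'asz \cite{Halasz} determined the asymptotic behavior of the averages of a multiplicative function with values in the unit disc. The analytic core of his work is a Tauberian theorem, which has since been carried over to arithmetic semigroups \cite{LR} and to Beurling numbers \cite{Zhang87,Zhang18,DMV}.

Recall \cite{Beurling,DZ} that a system of Beurling primes is an unbounded sequence $1<p_1\le p_2\le\dots$. The finite products of its terms, listed with multiplicity, are the generalized integers $1=n_0<n_1\le n_2\le\dots$. One puts
\[
N(x)=\sum_{n_k\le x}1,\qquad \Pi(x)=\sum_{p_k^{j}\le x}\frac1j,\qquad \psi(x)=\int_1^x\log u\,\dd\Pi(u).
\]
We write $s=\sigma+it$ and $\widehat G(s)=\int_{1^-}^\infty u^{-s}\,\dd G(u)$. In its most basic form, the theorem that concerns us is the following.

\begin{theorem}[Debruyne, Maes, and Vindas \cite{DMV}]\label{th:intro}
Assume that $\psi(x)\ll x$ and that $N(x)\sim ax$ with $a>0$. Let $G(x)=\sum_{n_k\le x}g(n_k)$, where $g$ is completely multiplicative and $|g|\le1$. Then $G(x)=cx+o(x)$ if and only if
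\[
\widehat G(s)=\frac{c}{s-1}+o\left(\frac1{\sigma-1}\right),\qquad \sigma\to1^+,
\]
locally uniformly in $t$.
\end{theorem}

Zhang \cite{Zhang18} had proved this under an additional integral condition on $N(x)-ax$, which originates in \cite{DDV}. Our purpose is to give a simpler proof of the main theorem of \cite{DMV} in its full generality (Theorem \ref{th:main} below).

The only earlier proof known to us is the one in \cite{DMV}, which draws on \cite{DI,SS}. It first bounds sums of multiplicative functions by Rankin's method and a weak Mertens formula taken from \cite{DZ}. It then cuts a Perron integral into three ranges depending on an auxiliary parameter. Each range needs its own argument, and the central one is evaluated by reference to \cite{Elliott}. For the rational integers there are also the triple convolution proofs of Granville, Harper, and Soundararajan \cite{GHS18,GHS19}. These concern the upper bound form of Hal\'asz's theorem, and they use the Brun--Titchmarsh inequality, which our hypotheses do not supply.

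The present proof needs no Rankin bound, no Mertens formula, and no separate treatment of a central range. Take the setting of Theorem \ref{th:intro}, and put $\delta=\sigma-1$ and $E(s)=\widehat G(s)/s^2-c/(s-1)$. Cauchy's estimate turns the hypothesis on $\widehat G$ into $\sup_t|E'|=o(\delta^{-2})$. Independently of that hypothesis, we show that $\int|E'|^{4/5}\,\dd t\ll\delta^{-3/5}$, just as for a double pole. Hence
\[
\int|E'|\,\dd t\le\sup_t|E'|^{1/5}\int|E'|^{4/5}\,\dd t=o(1/\delta),
\]
and Fourier inversion gives $\int_1^xG(u)u^{-1}\dd u=cx+o(x)$.

Several ingredients are borrowed. The use of Plancherel's identity for $\widehat G'/\widehat G$, of a fractional power of $\widehat G$, and of Cauchy's estimate belongs to Hal\'asz's method; see \cite[Chapter 6]{Elliott}. Bounding a derivative in mean square by a supremum times the norm of a logarithmic derivative, and then integrating over the abscissa, is familiar from Montgomery's version of that method \cite{Montgomery}, \cite[Chapter III.4]{Tenenbaum}. The maximum principle is also a standard tool in this subject (see, e.g., \cite{GHS15}). From \cite{DMV} we take the twisting argument that gives uniformity in $t$, and the Wintner-type argument that removes an absolutely convergent factor. What we believe to be new is the reduction of the theorem to a single moment of order less than one, together with the derivation of that moment bound from the differential equation satisfied by $\widehat G^{2/3}$.

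\section{The main theorem and a consequence}

We work in the setting of \cite{DMV}. A \emph{generalized number system} consists of a non-negative locally finite measure $\dd\Pi$ on $[1,\infty)$, with no mass at $1$, and the measure $\dd N=\exp^*(\dd\Pi)$. Here $\exp^*$ is the exponential for multiplicative convolution. The distribution function of a measure $\dd G$ is $G(x)=\int_{1^-}^x\dd G$, and it vanishes for $x<1$. A measurable function $L$ is \emph{slowly varying} if $L(vy)/L(y)\to1$ as $y\to\infty$ for each $v>0$.

The next statement is \cite[Theorem 2.1]{DMV}, except that we allow complex $c$ and do not assume a lower bound in \eqref{logdens}. Its proof occupies Sections \ref{sec:aux} and \ref{sec:proof}.

\begin{theorem}\label{th:main}
Assume that
\begin{equation}\label{logdens}
\int_{1^-}^x\frac{\dd N(u)}u\ll\log x,\qquad x\ge2.
\end{equation}
Let $\dd G=\exp^*(g\,\dd\Pi)$, where $g=g_1+g_2$ and
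\begin{equation}\label{hyp}
|g_1|\le1,\qquad \int_1^x|g_1(u)|\log u\,\dd\Pi(u)\ll x,\qquad \int_1^\infty\frac{|g_2(u)|}u\,\dd\Pi(u)<\infty.
\end{equation}
Let $c\in\mathbb C$ and $\alpha\in\mathbb R$, and let $L$ be slowly varying with $|L|=1$. Then
\begin{equation}\label{mean}
\int_1^x\frac{G(u)}u\,\dd u=\frac{cx^{1+i\alpha}}{(1+i\alpha)^2}L(\log x)+o(x),\qquad x\to\infty,
\end{equation}
if and only if, locally uniformly in $t$,
\begin{equation}\label{pole}
\widehat G(s)=\frac c{s-1-i\alpha}L\left(\frac1{\sigma-1}\right)+o\left(\frac1{\sigma-1}\right),\qquad\sigma\to1^+.
\end{equation}
\end{theorem}

From now on $\rho=1+i\alpha$ and $\dd G_j=\exp^*(g_j\,\dd\Pi)$. The exponential series shows that
\begin{equation}\label{factor}
\dd G=\dd G_1*\dd G_2,\qquad |\dd G_1|\le\dd N,\qquad \int_{1^-}^\infty\frac{|\dd G_2(u)|}u<\infty.
\end{equation}

When the integers have a density, the usual differencing argument removes the average in \eqref{mean}. This gives \cite[Theorem 2.3]{DMV}, which contains Theorem \ref{th:intro} and from which the mean-value theorems of \cite{DMV} are deduced.

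\begin{theorem}\label{th:sharp}
If, in addition, $N(x)\sim ax$ with $a>0$, then \eqref{pole} is equivalent to
\begin{equation}\label{sharp}
G(x)=\frac{cx^{\rho}}{\rho}L(\log x)+o(x).
\end{equation}
\end{theorem}

\begin{proof}
The density condition implies \eqref{logdens}, so we have to compare \eqref{sharp} with \eqref{mean}. For a positive slowly varying function the defining limit is locally uniform in $v$ \cite[Theorem 1.2.1]{BGT}. Applying this to $e^{\Re L}$ and $e^{\Im L}$, we get $L(y-\eta)=L(y)+o(1)$ for each fixed $\eta$. Thus \eqref{sharp} implies \eqref{mean}, by dominated convergence in
\[
\frac1{x^\rho L(\log x)}\int_1^x\frac{G(u)}u\,\dd u=\int_0^\infty\frac{G(xe^{-\eta})}{x^\rho L(\log x)}\,\dd\eta.
\]

Conversely, assume \eqref{mean} and put $\dd A=\dd N*|\dd G_2|$. By \eqref{factor} we have $|\dd G|\le\dd A$, and $A(x)/x=\int x^{-1}N(x/u)\,|\dd G_2(u)|$ tends to a finite limit $a'$ by dominated convergence. For fixed $\eta>0$ it follows that
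\[
\left|G(x)-\frac1\eta\int_{xe^{-\eta}}^x\frac{G(u)}u\,\dd u\right|\le A(x)-A(xe^{-\eta})\le a'\eta x+o(x).
\]
Up to $o(x)$, the average on the left is $(1-e^{-\rho\eta})/(\rho\eta)$ times the main term of \eqref{sharp}. Now let $\eta\to0^+$.
\end{proof}

\section{Two auxiliary estimates}\label{sec:aux}

We keep the hypotheses of Theorem \ref{th:main}. Partial integration of \eqref{logdens} gives
\[
\widehat N(\sigma)\ll(\sigma-1)\int_1^\infty\frac{1+\log x}{x^\sigma}\,\dd x=1+\frac1{\sigma-1}.
\]
By \eqref{factor}, $\widehat G(s)=\exp\left(\int_1^\infty u^{-s}g(u)\,\dd\Pi(u)\right)$ therefore converges absolutely for $\sigma>1$, and
\begin{equation}\label{trivial}
\widehat G(s)\ll\frac1{\sigma-1},\qquad 1<\sigma\le2,\quad t\in\mathbb R.
\end{equation}
Our first estimate is the moment bound.

\begin{lemma}\label{lem:moment}
If $g_2=0$, then
\[
\int_{-\infty}^\infty\left|\left(\frac{\widehat G(s)}{s^2}\right)'\right|^{4/5}\dd t\ll(\sigma-1)^{-3/5},\qquad1<\sigma\le2.
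\]
\end{lemma}

\begin{proof}
Let $n\in\mathbb Z$, and let $\|\cdot\|$ be the $L^2$ norm with respect to $t\in[n,n+1]$. All implied constants will be independent of $n$. Put
\[
P(s)=-\frac{\widehat G'(s)}{\widehat G(s)}=\int_1^\infty u^{-s}g(u)\log u\,\dd\Pi(u).
\]
By \eqref{hyp}, the function $\psi_n(x)=\int_1^xu^{-in}g(u)\log u\,\dd\Pi(u)$ is $O(x)$. The Fourier transform of $e^{-\sigma y}\psi_n(e^y)$ is $P(s+in)/s$, so Plancherel's identity gives
\begin{equation}\label{P}
\|P(s)\|^2\le5\int_{-\infty}^\infty\left|\frac{P(s+in)}s\right|^2\dd t=10\pi\int_0^\infty e^{-2\sigma y}|\psi_n(e^y)|^2\,\dd y\ll\frac1{\sigma-1}.
\end{equation}

The function $F(s)=\exp\left(\frac23\int_1^\infty u^{-s}g(u)\,\dd\Pi(u)\right)$ satisfies $|F|=|\widehat G|^{2/3}$ and $F'=-\frac23FP$. Hence $\|F'(s)\|\ll(\sigma-1)^{-2/3-1/2}$ by \eqref{trivial} and \eqref{P}. Integrating horizontally and using Minkowski's inequality, we find
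\begin{equation}\label{F}
\|F(s)\|\le\|F(2+it)\|+\int_\sigma^2\|F'(v+it)\|\,\dd v\ll(\sigma-1)^{-1/6}.
\end{equation}

Finally, $(\widehat G/s^2)'=-s^{-2}\,\widehat G\cdot(P+2/s)$. By H\"older's inequality with exponents $5/3$ and $5/2$, followed by \eqref{F} and \eqref{P},
\[
\int_n^{n+1}\left|\widehat G(s)\left(P(s)+\frac2s\right)\right|^{4/5}\dd t\le\|F(s)\|^{6/5}\left\|P(s)+\frac2s\right\|^{4/5}\ll(\sigma-1)^{-1/5-2/5}.
\]
On this interval $|s^{-2}|^{4/5}\ll(1+|n|)^{-8/5}$, and summation over $n$ proves the lemma.
\end{proof}

We now pass to the logarithmic scale. Define the continuous function
\[
h(y)=e^{-\rho y}\int_1^{e^y}\frac{G(u)}u\,\dd u,
\]
which vanishes for $y\le0$. By Fubini's theorem its Laplace transform is
\[
\Phi(z)=\int_0^\infty h(y)e^{-zy}\,\dd y=\frac{\widehat G(\rho+z)}{(\rho+z)^2},\qquad\Re z>0,
\]
with absolute convergence. We compare $\Phi$ with the transform of a constant $\kappa\in\mathbb C$ by means of
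\[
\Delta(Y,\kappa)=\frac1Y\sup_{\Re z=1/Y}\left|\Phi(z)-\frac\kappa z\right|.
\]

\begin{proposition}\label{prop:key}
If $g_2=0$, then, uniformly for $\kappa\in\mathbb C$, $Y\ge2$, and $Y/2\le y\le Y$,
\[
h(y)-\kappa\ll(1+|\kappa|)\,\Delta(Y,\kappa)^{1/5}.
\]
In particular, $h$ is bounded.
\end{proposition}

\begin{proof}
Write $\Delta=\Delta(Y,\kappa)$ and $E(z)=\Phi(z)-\kappa/z$. On the half-plane $\Re z\ge1/Y$ the function $E$ is analytic and tends to $0$ at infinity, so $|E|\le\Delta Y$ there by the maximum principle. Cauchy's estimate on discs of radius $1/Y$ gives $|E'|\le\Delta Y^2$ on the line $\Re z=2/Y$. On that line we therefore have
\[
|E'(z)|\le(\Delta Y^2)^{1/5}\left(|\Phi'(z)|^{4/5}+|\kappa|^{4/5}|z|^{-8/5}\right).
\]
The integrals of $|\Phi'|^{4/5}$ and $|z|^{-8/5}$ along the line are both $O(Y^{3/5})$, the first by Lemma \ref{lem:moment}. Since $-E'$ is the Laplace transform of the continuous function $y(h(y)-\kappa)$, Fourier inversion yields
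\[
y\,|h(y)-\kappa|\le\frac{e^{2y/Y}}{2\pi}\int_{\Re z=2/Y}|E'(z)|\,|\dd z|\ll(1+|\kappa|)\,\Delta^{1/5}\,Y.
\]
This is the required inequality. For the last assertion take $\kappa=0$ and note that $\Delta(Y,0)\ll1$ by \eqref{trivial}.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

Put $\kappa_Y=c\rho^{-2}L(Y)$. Then \eqref{mean} says that $h(Y)-\kappa_Y\to0$ as $Y\to\infty$, while \eqref{pole} is equivalent to
\begin{equation}\label{Delta}
\Delta(Y,\kappa_Y)\to0.
\end{equation}
Indeed, for $s=\rho+z$ and $\Re z=1/Y$,
\[
\Phi(z)-\frac{\kappa_Y}z=\frac1{s^2}\left(\widehat G(s)-\frac{cL(Y)}{s-\rho}\right)-\kappa_Y\frac{s+\rho}{s^2}.
\]
The last term is bounded, so \eqref{pole} means that the left-hand side is $o(Y)$ uniformly on each range $|t|\le T$. For $|t|>T\ge|\alpha|+1$ the left-hand side is always $O(Y/T^2+1)$ by \eqref{trivial}. As $T$ is arbitrary, the equivalence follows.

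Suppose that \eqref{mean} holds. Then $h$ is bounded, and $h(vY)-\kappa_Y\to0$ for every $v>0$ because $L$ is slowly varying. By dominated convergence,
\[
\Delta(Y,\kappa_Y)\le\int_0^\infty|h(vY)-\kappa_Y|\,e^{-v}\,\dd v\to0.
\]

Conversely, suppose that \eqref{Delta} holds. If $g_2=0$, Proposition \ref{prop:key} with $y=Y$ gives \eqref{mean} at once. In general, let $h_1$, $\Phi_1$, $\Delta_1$ be the functions attached to $\dd G_1$. We have $\Phi_1=W\Phi$, where
\[
W(z)=\frac1{\widehat G_2(\rho+z)}=\exp\left(-\int_1^\infty u^{-\rho-z}g_2(u)\,\dd\Pi(u)\right)
\]
is bounded and continuous on $\Re z\ge0$. Thus
\[
\Phi_1(z)-\frac{W(0)\kappa_Y}z=W(z)\left(\Phi(z)-\frac{\kappa_Y}z\right)+\kappa_Y\frac{W(z)-W(0)}z.
\]
On $\Re z=1/Y$ the last term is $O(Y^{1/2})$ where $|z|\ge Y^{-1/2}$, and it is $o(Y)$ elsewhere by the continuity of $W$ at $0$. So $\Delta_1(Y,W(0)\kappa_Y)\to0$. Proposition \ref{prop:key} now shows that $h_1$ is bounded and that $h_1(Y-\log u)-W(0)\kappa_Y\to0$ for each fixed $u\ge1$. Using \eqref{factor}, the identity $W(0)\widehat G_2(\rho)=1$, and dominated convergence, we conclude that
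\[
h(Y)-\kappa_Y=\int_{1^-}^\infty\bigl(h_1(Y-\log u)-W(0)\kappa_Y\bigr)\frac{\dd G_2(u)}{u^\rho}\to0.
\]
This is \eqref{mean}, and the proof is complete. \qed

\begin{remark}
The assumptions \eqref{logdens} and $|g_1|\le1$ served only to give absolute convergence for $\sigma>1$ and the bound \eqref{trivial}. In Theorem \ref{th:main} they may therefore be replaced by \eqref{trivial} and the local $\dd\Pi$-integrability of $g_1$, since convergence then follows from the other two conditions in \eqref{hyp}. Note also that the implication from \eqref{pole} to \eqref{mean} used nothing about $L$ except its boundedness.
\end{remark}

\end{document}
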